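\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Sing}{\mathrm{Sing}}

\begin{document}

\title[The metric corank problem in arbitrary codimension]
{The metric Arnold corank problem in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiplicity two is a bi-Lipschitz invariant of complex analytic germs of any dimension and codimension, with quadric cones of even rank as the only possible exceptions. The homeomorphism need not extend to the ambient space. Outside these exceptions, a germ that is bi-Lipschitz homeomorphic to a hypersurface double point of Hessian rank at least three is itself a hypersurface, of the same corank. Exceptions do occur: the ordinary double point in $\C^8$ is bi-Lipschitz homeomorphic to a cone of multiplicity twelve.
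\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All germs of complex analytic sets in this paper are reduced and of pure dimension, and carry the outer metric, that is, the restriction of the Euclidean distance. We write $m(X,0)$ for the multiplicity of $(X,0)$. If $X$ is a singular hypersurface, its {\bf rank} and {\bf corank} are those of the Hessian matrix at $0$ of a reduced equation.

Zariski \cite{Zariski} asked whether the embedded topological type of a hypersurface determines its multiplicity, and Arnold \cite[Problem 1975-14]{Arnold} asked the same about the corank. Counterexamples to both were recently given in \cite{OpenAI1} (see also \cite{OpenAI2}). The corank is nevertheless a topological invariant in three variables \cite{FJS}, and its parity is one in any number of variables \cite{Sampaio:corank}.

The metric versions of these questions behave differently. Fernandes, Jelonek and Sampaio \cite{FJS} proved that ambient bi-Lipschitz homeomorphisms between hypersurfaces preserve the corank, and hence preserve multiplicity two. Their proof uses the Milnor fibration, so it needs both germs to be hypersurfaces and the homeomorphism to be ambient. For $n\le 4$, ambient bi-Lipschitz homeomorphisms between hypersurfaces of $\C^n$ preserve every multiplicity \cite{FS:2016,Sampaio:dim4}.

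In arbitrary codimension, multiplicity one is a bi-Lipschitz invariant, by the Lipschitz regularity theorem \cite{BFLS,Sampaio:2016}, and so is the multiplicity of germs of dimension at most two (see \cite{BFS}). The next case is the following.

\begin{problem}\label{prob}
Let $(X,0)$ and $(Y,0)$ be bi-Lipschitz homeomorphic complex analytic germs, of any embedding dimensions, with $m(X,0)=2$. When does it follow that $m(Y,0)=2$? When is $Y$ a hypersurface with the same corank as $X$?
\end{problem}

Put $Q_r=\{x\in\C^r:x_1^2+\cdots+x_r^2=0\}$. The construction of Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} shows that $Q_4$ is bi-Lipschitz homeomorphic to cones of higher degree. For this reason it is remarked in \cite{FJS} that the restriction to hypersurfaces cannot simply be dropped. We show that the failure is confined to quadrics. Call a germ {\bf exceptional} if it is analytically isomorphic to $(Q_r\times\C^s,0)$, where $s\geq0$ and $r\in\{4,8,10,12,\dots\}$. There are only finitely many exceptional germs of each dimension, up to isomorphism.

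\begin{customthm}{\ref*{thm:main}}
Let $(X,0)$ and $(Y,0)$ be bi-Lipschitz homeomorphic complex analytic germs with $m(X,0)=2$. Suppose that $(X,0)$ is not exceptional, or that $(Y,0)$ is a complete intersection. Then $m(Y,0)=2$. If, in addition, $X$ is a hypersurface of rank at least $3$, then $(Y,0)$ is isomorphic to a hypersurface germ with the same rank and corank.
\end{customthm}

It follows that the Lipschitz regularity theorem has an analogue for singular germs: for $n\ge4$ and $a\ge2$, any complex analytic germ that is bi-Lipschitz homeomorphic to the singularity $A_a$ in $\C^n$ is analytically isomorphic to it (Corollary \ref{cor:A}). For $A_1$ this depends on $n$, and we find a second value of $n$ for which it is false.

\begin{customthm}{\ref*{thm:eight}}
The ordinary double point $Q_8\subset\C^8$ is bi-Lipschitz homeomorphic to the affine cone over a general six-dimensional linear section of the spinor tenfold. This cone has multiplicity $12$.
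\end{customthm}

Together with \cite{BFSV}, these theorems settle the first question of Problem \ref{prob} for every $X$ except the quadrics $Q_r\times\C^s$ with $r\geq 10$ even. In dimension at most $8$ the answer is complete: multiplicity two can be lost exactly for $Q_4\times\C^s$ and $Q_8\times\C^s$. We do not know what happens for the remaining quadrics. We also do not settle the metric Zariski conjecture for hypersurfaces of higher multiplicity.

As in \cite{FJS}, we first pass to tangent cones and show that the tangent cone of $Y$ is a cylinder along its singular locus. When the rank is odd, its degree is the order of a torsion cohomology group; this idea was used for surfaces in \cite{BFS}. When the rank is even there is no torsion, and two other arguments take its place. The Hodge--Riemann relations show that the tangent cone is a cylinder over the cone on a smooth variety $E$, whose primitive middle lattice is generated by a class of square $\pm\deg E$. The higher-order terms of the equation of $X$ then force a vanishing cycle to appear in $E$, and a vanishing cycle has square $\pm2$. Theorem \ref{thm:eight} follows the strategy of \cite{BFSV}, which is to identify two links by differential topology.

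\section{Algebraic cones}

For a projective variety $E$ we denote its affine cone by $C(E)$. We denote the tangent cone of $X$ at $p$, as a set, by $C(X,p)$. The relative multiplicity $k_X(X_j)$ of an irreducible component $X_j$ of $C(X,0)$ is its multiplicity in the scheme-theoretic tangent cone, so that
\begin{equation}\label{eq:mult}
m(X,0)=\sum_j k_X(X_j)\deg X_j .
\end{equation}
Homology and cohomology have integer coefficients unless others are shown. We use the following known results.

\begin{theorem}\label{thm:known}
Let $\varphi\colon(X,0)\to(Y,0)$ be a bi-Lipschitz homeomorphism of complex analytic germs.
\begin{enumerate}
\item If $(X,0)$ is smooth, then so is $(Y,0)$ \cite[Theorem 4.2]{Sampaio:2016}.
\item Extend $\varphi$ to a Lipschitz map of the ambient spaces. Along some sequence $\tau\to0^+$, the maps $\varphi_\tau(z)=\varphi(\tau z)/\tau$ converge locally uniformly, and the limit restricts to a bi-Lipschitz homeomorphism $\psi\colon C(X,0)\to C(Y,0)$ \cite[Theorem 3.2 and its proof]{Sampaio:2016}.
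\item The map $\psi$ sends irreducible components onto irreducible components and preserves relative multiplicities \cite[Proposition 1.6]{FS:2016}, \cite[Theorem 5.3]{FS:2023}.
\end{enumerate}
\end{theorem}

By (1), an algebraic cone that is bi-Lipschitz homeomorphic to a vector space is a linear subspace. The next lemma is a standard form of Hironaka's lemma.

\begin{lemma}\label{lem:normal}
Let $Z$ be a reduced complex space of pure dimension with normalization $\nu\colon\tilde Z\to Z$. Let $G\subset Z$ be a generically reduced effective Cartier divisor such that $G_{\rm red}$ is smooth. Then $\nu$ maps the divisor $\nu^*G$ isomorphically onto $G_{\rm red}$. In particular, $\tilde Z$ is smooth along $\nu^*G$.
\end{lemma}

\begin{proof}
At a general point of $G$ the divisor is smooth, so $Z$ is smooth there and $\nu$ is an isomorphism. Since $\nu$ is finite, the preimages of such points are dense in $\nu^*G$. A Cartier divisor on a normal space has no embedded components, so $\nu^*G$ is reduced. Thus $\nu^*G\to G_{\rm red}$ is a finite bimeromorphic map from a reduced space to a manifold, and hence an isomorphism.
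\end{proof}

For the rest of this section, $r\ge3$ and $d=r-2$. The punctured cone $Q_r\setminus\{0\}$ is diffeomorphic to $V\times\R$, where $V$ is the Stiefel manifold of orthonormal $2$-frames in $\R^r$. It is a closed connected orientable manifold of dimension $2d+1$. Apart from $H^0$ and $H^{2d+1}$, its non-zero cohomology groups are
$$H^{d+1}(V)=\Z/2\quad (d\text{ odd}),\qquad H^d(V)=H^{d+1}(V)=\Z\quad(d\text{ even}).$$

\begin{lemma}\label{lem:gysin}
Let $B$ be a quasi-projective variety with hyperplane class $h$, and let $\pi\colon P\to B$ be the tautological $\C^*$-bundle. Suppose that $P$ is homotopy equivalent to $V$. Then the Gysin map $\pi_*\colon H^{2d+1}(P)\to H^{2d}(B)$ is an isomorphism. Suppose further that $h^d=De$, where $e$ generates $H^{2d}(B)$ and $D>0$.
\begin{enumerate}
\item If $d$ is odd, then $D=2$.
\item If $d=2k$, then $B$ has no odd cohomology, $H^{2j}(B)=\Z h^j$ for $j<k$, and $H^d(B)$ is free of rank two with $h^k$ as a member of a basis. The kernel of multiplication by $h$ on $H^d(B)$ is generated by a class $\beta$ with
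$$\beta^2=\pm De,$$
and $\pi^*\beta$ is $D$ times a generator of $H^d(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Gysin sequence
$$\cdots\to H^{j-1}(P)\xrightarrow{\pi_*}H^{j-2}(B)\xrightarrow{h}H^j(B)\xrightarrow{\pi^*}H^j(P)\to\cdots.$$
Multiplication by $h$ is injective on $H^j(B)$ for $j>2d$. As $B$ is finite-dimensional, these groups vanish, and the first assertion follows.

Let $d$ be odd. Then $H^j(P)=0$ for odd $j<2d$, so $B$ has no odd cohomology, by induction on $j$. For even $j\le 2d$ the map $h\colon H^{j-2}(B)\to H^j(B)$ is therefore injective with cokernel $H^j(P)$. Hence the cokernel of $h^d\colon H^0(B)\to H^{2d}(B)$ has order two.

Let $d=2k$. The odd cohomology of $B$ vanishes, by ascending induction below degree $d$ and by descending induction above it. The map $h\colon H^{j-2}(B)\to H^j(B)$ is bijective for $0<j<d$ and for $d+2<j\le2d$, and there are exact sequences
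\begin{gather*}
0\to H^{d-2}(B)\xrightarrow{h}H^d(B)\to H^d(P)\to0,\\
0\to H^{d+1}(P)\to H^d(B)\xrightarrow{h}H^{d+2}(B)\to0.
\end{gather*}
So $H^d(B)$ has a basis $h^k,\alpha$, where $\pi^*\alpha$ generates $H^d(P)$. The map $h^k\colon H^d(B)\to H^{2d}(B)$ is onto, and it has the same kernel as $h$. This kernel is generated by $\beta=\pi_*b$, where $b$ generates $H^{d+1}(P)$.

Write $h^k\alpha=ce$. Surjectivity gives $\gcd(c,D)=1$, so $\beta=\pm(D\alpha-ch^k)$. In particular $\pi^*\beta=\pm D\pi^*\alpha$. By Poincar\'e duality on $V$, the class $\pi^*\alpha\cdot b$ generates $H^{2d+1}(P)$, and the projection formula gives $\alpha\beta=\pm e$. Therefore $\beta^2=\pm D\alpha\beta=\pm De$.
\end{proof}

We can now describe the cones that are bi-Lipschitz homeomorphic to a quadric.

\begin{proposition}\label{prop:cylinder}
Let $T\subset\C^{n'}$ be an algebraic cone and let $\psi\colon Q_r\times\C^s\to T$ be a bi-Lipschitz homeomorphism with $\psi(0)=0$. Then $L=\Sing(T)$ is a linear space of dimension $s$, and in suitable linear coordinates
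$$T=C(E)\times L,$$
where $E$ is a smooth projective variety of dimension $d$ and $C(E)\setminus\{0\}$ is homotopy equivalent to $V$. If $r$ is odd, then $\deg T=2$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known}(1), $L=\psi(\{0\}\times\C^s)$, and $L$ is linear. The smooth locus $M=T\setminus L$ is homotopy equivalent to $V$, so $T$ is irreducible. If $s=0$, it only remains to apply Lemma \ref{lem:gysin}(1) to $B=\PP(T)$.

Let $s\geq1$. Choose a general linear complement $N$ of $L$, and let $\lambda\colon\C^{n'}\to L$ be the projection with kernel $N$. By Bertini's theorem, $N$ is transverse to $M$, and $E=\PP(T\cap N)$ is smooth and connected, of dimension $d$ and degree $\deg T$. We apply Lemma \ref{lem:gysin} to the bundle $M\to U=\PP(T)\setminus\PP(L)$.

\begin{claim}\label{claim:degree}
The restriction $H^{2d}(U)\to H^{2d}(E)$ is an isomorphism.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:degree}]
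Write $\psi^{-1}=(u,v)$. Then $\|u(z)\|$ is comparable to the distance from $z$ to $L$, and $\|\lambda(z)-\psi(0,v(z))\|\le C\|u(z)\|$ for some constant $C$. Hence
$$M\to(Q_r\setminus\{0\})\times L,\qquad z\mapsto\big(u(z),\,(1-t)\lambda(z)+t\psi(0,v(z))\big),$$
for $0\le t\le1$, is a proper homotopy from $(u,\lambda)$ to a homeomorphism. So $(u,\lambda)$ has degree $\pm1$.

Put $M_0=M\cap N$. As $\lambda|_M$ is a submersion along $M_0$, it pulls a generator of $H^{2s}(L,L\setminus\{0\})$ back to a Thom class of $M_0$. Thus the proper map $u\colon M_0\to Q_r\setminus\{0\}$ also has degree $\pm1$. Both spaces are products of a closed manifold with $\R$, and $u$ respects the two ends. So $u|_{M_0}$ induces an isomorphism on $H^{2d+1}$. Since $u\colon M\to Q_r\setminus\{0\}$ is a homotopy equivalence, the restriction $H^{2d+1}(M)\to H^{2d+1}(M_0)$ is an isomorphism. Now apply the Gysin maps.
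\end{proof}

Consequently, the number $D$ attached to $U$ in Lemma \ref{lem:gysin} is $\deg T$. If $r$ is odd, then $T$ has degree two. It is then a quadric in its linear span, its vertex is $L$, and we are done.

Suppose that $d=2k$. We show that $m(T,p)\ge D$ for general $p\in L$. This is enough, because an irreducible projective variety is a cone with vertex at any point whose multiplicity equals the degree. We then get $T+L=T$, that is, $T=C(E)\times L$.

Let $A=T\cap(p+N)$. For general $p$ the following hold.
\begin{itemize}
\item The intersection $A$ is reduced, and it is smooth away from $p$.
\item The pair $(T,L)$ is topologically trivial along $L$ near $p$, with slice $A$, by Thom's isotopy lemma.
\item $T$ is normally flat along $L$ at $p$. Hence the scheme-theoretic tangent cone of $T$ at $p$ is the product of that of $A$ with $L$ \cite[Chapter II]{Hironaka}.
\end{itemize}
Apply Theorem \ref{thm:known} to the germ of $\psi$ at $\psi^{-1}(p)$. It shows that $C(T,p)$ is bi-Lipschitz homeomorphic to $Q_r\times\C^s$, is irreducible with relative multiplicity one, and has singular locus of dimension $s$. Therefore the scheme-theoretic tangent cone of $A$ at $p$ is generically reduced, and $C(A,p)=C(E_p)$, where $E_p$ is smooth and $C(E_p)\setminus\{0\}$ is homotopy equivalent to $V$. Put $D_p=\deg E_p=m(T,p)$.

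The projective closure $\overline A=\PP(T\cap(\C p+N))$ has $E$ as its section at infinity, and it is smooth along $E$. Let $W$ be the normalized blow-up of $\overline A$ at $p$. By Lemma \ref{lem:normal}, $W$ is a smooth projective variety of dimension $d+1$ with exceptional divisor $E_p$. The divisors $E$ and $E_p$ are disjoint, and their normal bundles are $\mathcal O(1)$ and $\mathcal O(-1)$.

Let $K_p\subset A\setminus\{p\}$ be the boundary of a small tubular neighbourhood of $E_p$ in $W$. The inclusion $K_p\subset M$ induces an isomorphism in cohomology. Indeed, by topological triviality, $K_p$ is homotopy equivalent, by inclusion, to the intersection of $M$ with a small ball centred at $p$. These intersections are interleaved with the images under $\psi$ of the sets
$$\{(x,y):x\in Q_r,\ 0<\|x\|<\delta,\ \|y-v(p)\|<\delta\},$$
and the inclusion of each such image in $M$ is a homotopy equivalence.

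Take the class $\beta\in H^d(U)$ of Lemma \ref{lem:gysin}, and the corresponding class $\beta_p\in H^d(E_p)$. The inclusion $A\setminus\{p\}\to U$ factors through $M$. So the rational classes $\beta/D$ and $\beta_p/D_p$ both pull back to generators of the lattice $H^d(K_p)\cong\Z$, and we may choose signs so that they agree there. Since $W\setminus E_p\subset U$, the Mayer--Vietoris sequence gives $\xi\in H^d(W;\R)$ with
$$\xi|_E=\frac{\beta|_E}{D},\qquad \xi|_{E_p}=\frac{\beta_p}{D_p}.$$

Both $H^d(E_p;\Q)$ and the image of $H^d(U;\Q)$ in $H^d(E;\Q)$ are Hodge structures of weight $2k$ and rank at most two containing $h^k\neq0$. By Hodge symmetry, they are of type $(k,k)$. We may thus replace $\xi$ by its $(k,k)$-component without changing the two restrictions. These restrictions are killed by $h$, so Lemma \ref{lem:gysin} and the Hodge--Riemann relations on $E$ and $E_p$ give
$$(-1)^k\int_E\xi^2=\frac1D,\qquad(-1)^k\int_{E_p}\xi^2=\frac1{D_p}.$$

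The class $\omega_t=[E]-t[E_p]$ is ample for small $t>0$. It is nef for $t=1$, where it defines the projection from $p$. So it is a K\"ahler class for $0<t<1$. We have $\xi\omega_t^2=\xi[E]^2+t^2\xi[E_p]^2=0$, which means that $\xi$ is primitive for $\omega_t$. The Hodge--Riemann relations on $W$ now give
$$0\le(-1)^k\int_W\xi^2\omega_t=\frac1D-\frac t{D_p}.$$
Letting $t\to1$, we obtain $D_p\ge D$.
\end{proof}

In even rank, the degree is constrained by the following property of $E$.

\begin{lemma}\label{lem:lattice}
In Proposition \ref{prop:cylinder}, let $r$ be even and $D=\deg T$. Let $H$ be a hyperplane transverse to $E$, and put $F=E\setminus H$. Then $H_d(F)\neq0$, and the self-intersection number of every class in $H_d(F)$ is divisible by $D$.
\end{lemma}

\begin{proof}
The sequence $H_d(F)\to H_d(E)\cong H^d(E)\to H^d(E\cap H)$ is exact. By the Lefschetz hyperplane theorem, the Gysin map $H^d(E\cap H)\to H^{d+2}(E)$ is an isomorphism. So the image of $H_d(F)$ is the kernel of $h$ on $H^d(E)$. By Lemma \ref{lem:gysin}, this kernel is generated by a class of square $\pm D$. Finally, the inclusion $F\subset E$ preserves intersection numbers.
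\end{proof}

Rank six can be decided by Chern numbers, in the manner of Libgober and Wood \cite{LW}.

\begin{proposition}\label{prop:six}
In Proposition \ref{prop:cylinder}, if $r=6$, then $\deg T=2$.
\end{proposition}

\begin{proof}
Here $E$ is a fourfold of degree $D=\deg T\geq2$. By Lemma \ref{lem:gysin}, its even Betti numbers are $1,1,2,1,1$ and its odd ones vanish. Hence $h^{p,q}(E)=0$ for $p\ne q$. Write $c_1=ih$, with $i\in\Z$. Then $i\ge1$, for otherwise the canonical bundle $\mathcal O(-i)$ would have a non-zero section.

The manifold $(C(E)\setminus\{0\})\times\C^s$ is homeomorphic to $(Q_6\setminus\{0\})\times\C^s$, which is stably parallelizable. Rational Pontryagin classes are topological invariants \cite{Novikov}, so $p_1(E)=c_1^2-2c_2$ is a rational multiple of $h^2$. Since $h^2$ belongs to a basis of $H^4(E)$, we get $c_2=ah^2$ with $a\in\Z$.

We have $c_4=6$, $\chi(\mathcal O_E)=1$ and $\chi(\Omega^1_E)=-1$. The Riemann--Roch formulas
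\begin{gather*}
12\chi(\Omega_E^1)=48\chi(\mathcal O_E)-2c_4-c_1c_3,\\
720\chi(\mathcal O_E)=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4
\end{gather*}
give $c_1c_3=48$ and
\begin{equation}\label{eq:678}
D\,(3a^2+4ai^2-i^4)=678=2\cdot3\cdot113.
\end{equation}
Equivalently, $D\big((3a+2i^2)^2-7i^4\big)=2034$. As $2034\equiv4\pmod 7$, the number $D$ is a square modulo $7$, so $D\in\{2,113,226\}$.

Suppose that $D\ge113$. A Fano fourfold of Picard number one has $c_1^4\le625$ \cite{Hwang}, so $i=1$. Then \eqref{eq:678} gives $(D,a)=(113,1)$ or $(226,-2)$. By Riemann--Roch and Kodaira vanishing,
$$h^0(E,\mathcal O(1))=1+\frac{2c_1^4+c_1^2c_2}{12}=1+\frac{D(2+a)}{12}.$$
In the first case this is not an integer. In the second it equals $1$, although $\mathcal O(1)$ is very ample. Hence $D=2$.
\end{proof}

\section{Answer to the corank problem in arbitrary codimension}

We first note that a germ of multiplicity two whose tangent cone is an irreducible quadric is a hypersurface.

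\begin{lemma}\label{lem:hyp}
Let $(Z,0)$ be a germ with $m(Z,0)=2$ whose tangent cone is linearly isomorphic to $Q_r\times\C^s$, with $r\geq3$. Then $(Z,0)$ is isomorphic to a hypersurface germ in $\C^{r+s}$ of rank $r$.
\end{lemma}

\begin{proof}
Let $\pi$ be a linear projection onto the span $\C^{r+s}$ of $C(Z,0)$. Its kernel meets $C(Z,0)$ only at $0$. So $\pi|_Z$ is finite, and its image $Z'$ is a hypersurface with tangent cone $C(Z,0)$. Composing with a general projection to $\C^{r+s-1}$ gives a map of degree $m(Z,0)=2$ on $Z$, and of degree $m(Z',0)\ge2$ on $Z'$. Hence $m(Z',0)=2$, and $Z\to Z'$ is bimeromorphic. The hypersurface $Z'$ has rank $r\ge3$, so it is smooth in codimension one and therefore normal. Thus $Z\to Z'$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,0)$ and $(Y,0)$ be bi-Lipschitz homeomorphic complex analytic germs with $m(X,0)=2$. Suppose that $(X,0)$ is not exceptional, or that $(Y,0)$ is a complete intersection. Then $m(Y,0)=2$. If, in addition, $X$ is a hypersurface of rank at least $3$, then $(Y,0)$ is isomorphic to a hypersurface germ with the same rank and corank.
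\end{theorem}

\begin{proof}
Let $\varphi\colon(X,0)\to(Y,0)$ be the homeomorphism, and take $\varphi_\tau$ and $\psi$ as in Theorem \ref{thm:known}. If all components of $C(X,0)$ are linear, then so are those of $C(Y,0)$. In this case $m(Y,0)=2$, by \eqref{eq:mult} and Theorem \ref{thm:known}(3).

Otherwise, $C(X,0)$ is an irreducible quadric with relative multiplicity one. By Lemma \ref{lem:hyp} and the Splitting Lemma, we may assume that
$$X=\{(x,y)\in\C^r\times\C^s:\ x_1^2+\cdots+x_r^2+g(y)=0\},$$
where $r\ge3$ and $g$ is zero or has order at least $3$. The cone $T=C(Y,0)$ has relative multiplicity one, so $m(Y,0)=D:=\deg T$. By Proposition \ref{prop:cylinder}, $T=C(E)\times L\subset N\times L$, where $N\times L$ is the ambient space of $Y$. As $T$ is singular, $D\geq 2$. If $D=2$, then $T$ is linearly isomorphic to $Q_r\times\C^s$, and Lemma \ref{lem:hyp} gives the last assertion. So it is enough to prove that $D=2$.

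This is known when $r$ is odd or $r=6$, by Propositions \ref{prop:cylinder} and \ref{prop:six}. We may therefore assume that $d=r-2$ is even, and that $Y$ is a complete intersection or $g\neq0$.

Put $X_\tau=\tau^{-1}X$ and $Y_\tau=\tau^{-1}Y$. Let $\mathcal Y$ be the closure of $\{(z,\tau):\tau\ne0,\ z\in Y_\tau\}$. The divisor $\{\tau=0\}$ of $\mathcal Y$ is the scheme-theoretic tangent cone, which is generically reduced. By Lemma \ref{lem:normal}, the normalization of $\mathcal Y$ has exactly one point over each point of $(T\setminus L)\times\{0\}$. At that point it is smooth, $\tau$ is a submersion, and the normalization map embeds the zero fibre. So the normalization map is an embedding there. We conclude:
\begin{equation}\label{eq:smooth}
\mathcal Y\text{ is smooth and $\tau$ is a submersion along }(T\setminus L)\times\{0\}.
\end{equation}

Choose a linear form $\ell$ on $N$ whose zero set $H$ is transverse to $E$. Then $F=E\setminus H$ is isomorphic to $C(E)\cap\{\ell=c\}$ for each $c\ne0$. Fix $0<\eta<1$ such that $C(E)\cap\{\ell=c\}$ is transverse to the unit sphere whenever $|c|\le\eta$. By homogeneity, it is transverse to every sphere of radius $\varepsilon\geq|c|/\eta$. Hence, for $0<|c|<\eta\varepsilon$, its part in the open ball of radius $\varepsilon$ is diffeomorphic to $F$, and the inclusion of this part is a homotopy equivalence.

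For $p\in L$ and $\varepsilon>0$, put
\begin{align*}
\Delta_\varepsilon&=\{(c,t)\in\C\times L:\ |c|<\eta\varepsilon,\ \|t-p\|<\varepsilon\},\\
Y_{\tau,\varepsilon}&=\{(w,t)\in Y_\tau:\ \|w\|\le\varepsilon,\ (\ell(w),t)\in\Delta_\varepsilon\},
\end{align*}
and consider the proper map
$$\rho\colon Y_{\tau,\varepsilon}\to\Delta_\varepsilon,\qquad\rho(w,t)=(\ell(w),t).$$
Let $\Gamma\subset Y_{\tau,\varepsilon}$ be the set of points where $Y_\tau$ is singular or $\rho$ is not a submersion.

Fix $c$ with $0<|c|<\eta\varepsilon$, and let $\tau>0$ be small. By \eqref{eq:smooth}, $Y_\tau$ is smooth along the boundary $\{\|w\|=\varepsilon\}$, and $\rho$ restricts to a submersion on this boundary. Also by \eqref{eq:smooth}, the fibre over $(c,p)$ misses $\Gamma$ and is diffeomorphic to the corresponding fibre in $T$. The fibres of $\rho|_\Gamma$ are compact analytic subsets of an open ball, so they are finite, and $\rho(\Gamma)$ is a proper analytic subset of $\Delta_\varepsilon$. Its complement is connected. By Ehresmann's theorem, $\rho$ is a fibre bundle over this complement, and the interior of each fibre is diffeomorphic to $F$.

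\begin{claim}\label{claim:root}
If $Y_\tau$ is a complete intersection at some point $z\in\Gamma$, then $D=2$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:root}]
The scheme-theoretic fibre of $\rho$ through $z$ is cut out by $s+1$ equations in a complete intersection of dimension $d+s+1$. It is smooth of dimension $d$ outside a finite set. It is singular at $z$, since otherwise $Y_\tau$ would be smooth and $\rho$ a submersion at $z$. So it has an isolated complete intersection singularity at $z$, and $\rho$ is a flat deformation of it with smooth general fibre.

A nearby general fibre therefore contains the Milnor fibre of this singularity. The Milnor fibre contains a vanishing cycle, whose self-intersection number is $\pm2$ because $d$ is even (see \cite{Looijenga}). By Lemma \ref{lem:lattice}, $D$ divides $2$.
\end{proof}

If $Y$ is a complete intersection, take $p=0$ and apply Claim \ref{claim:root} to the origin, which is a singular point of $Y_\tau$. The remaining case follows from Claim \ref{claim:root} and the next claim.

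\begin{claim}\label{claim:critical}
If $g\ne0$, then there are $p$, $\varepsilon$ and arbitrarily small $\tau>0$ such that $Y_\tau$ is smooth at all points of $Y_{\tau,\varepsilon}$ and $\Gamma\ne\emptyset$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:critical}]
Choose $y_0\in\C^s$ and $\delta>0$ such that the initial form of $g$ has no zeros on $\{\|y-y_0\|\le\delta\}$. Put $p=\psi(0,y_0)\in L$. For $0<\delta'\le\delta$, let
$$X_{\tau,\delta'}=X_\tau\cap\{\|x\|\le\delta',\ \|y-y_0\|\le\delta'\}.$$
The equation of $X_\tau$ is $x_1^2+\cdots+x_r^2=-\tau^{-2}g(\tau y)$. On $\{\|y-y_0\|\le\delta\}$, the right-hand side has no zeros for small $\tau$, and it tends uniformly to $0$. So, for fixed $\delta'$ and small $\tau$, the set $X_{\tau,\delta'}$ lies in the smooth locus of $X_\tau$. It is a bundle over a ball, with fibre the Milnor fibre of $Q_r$. Hence it is homotopy equivalent to $\Sph^{d+1}$, and $H_d(X_{\tau,\delta'})=0$.

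Let $\tau$ run through the sequence of Theorem \ref{thm:known}(2). The maps $\varphi_\tau\colon X_\tau\to Y_\tau$ have a common bi-Lipschitz constant. There are points of $X_\tau$ tending to $(0,y_0)$, and their images tend to $p$. We can therefore choose successively $\varepsilon$, $\delta'$ and $\varepsilon'<\varepsilon$ so that, for all small $\tau$ in the sequence,
$$Y_{\tau,\varepsilon'}\subset\varphi_\tau(X_{\tau,\delta'})\subset Y_{\tau,\varepsilon}\subset\varphi_\tau(X_{\tau,\delta}).$$
By the last inclusion and Theorem \ref{thm:known}(1), $Y_\tau$ is smooth at the points of $Y_{\tau,\varepsilon}$. By the first two inclusions, the map $H_d(Y_{\tau,\varepsilon'})\to H_d(Y_{\tau,\varepsilon})$ is zero.

Fix $c$ with $0<|c|<\eta\varepsilon'$. Let $F'_\tau\subset F_\tau$ be the fibres over $(c,p)$ in $Y_{\tau,\varepsilon'}$ and $Y_{\tau,\varepsilon}$. By \eqref{eq:smooth}, for small $\tau$ this pair is diffeomorphic to the corresponding pair in $T$. So $F'_\tau\subset F_\tau$ is a homotopy equivalence. If $\Gamma$ were empty, $\rho$ would be a fibre bundle over the contractible set $\Delta_\varepsilon$, and $F'_\tau\subset Y_{\tau,\varepsilon}$ would be a homotopy equivalence too. This inclusion factors through $Y_{\tau,\varepsilon'}$, so we would get $H_d(F)=0$. That contradicts Lemma \ref{lem:lattice}.
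\end{proof}

This completes the proof of the theorem.
\end{proof}

As an application, the Lipschitz geometry of a singularity of type $A$ characterizes it among all complex analytic germs.

\begin{corollary}\label{cor:A}
Let $A_a=\{(x,y)\in\C^{n-1}\times\C:x_1^2+\cdots+x_{n-1}^2+y^{a+1}=0\}$. Suppose that $a\ge2$ and $n\ge4$, or that $a=1$ and $n\geq3$ is odd or equal to $6$. Then every complex analytic germ that is bi-Lipschitz homeomorphic to $(A_a,0)$ is analytically isomorphic to it.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:known}(1), such a germ is a hypersurface with an isolated singularity and the same corank as $A_a$. For $a=1$ we conclude by the Morse Lemma. For $a\ge2$, the germ is isomorphic to $A_b$ for some $b\ge2$. By symmetry, it is enough to exclude a bi-Lipschitz homeomorphism $\varphi\colon(A_a,0)\to(A_b,0)$ with $b<a$.

For $t>0$, the sphere
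$$S_t=\{(\sqrt{-1}\,t^{(a+1)/2}u,\,t):u\in\R^{n-1},\ \|u\|=1\}$$
is not null-homologous in $A_a\cap\{|y-t|<t\}$, which is a bundle of smooth affine quadrics over a disc. At a point $z=(x,y)\in A_b$ near $0$ we have $|y|^{b+1}\le\|x\|^2$. So the gradient of the equation of $A_b$ has norm at least a constant times $\|z\|^{(b+1)/2}$, while its second derivatives are bounded. By the implicit function theorem, there is $c>0$ such that $A_b\cap B(z,R)$ can be contracted inside $A_b\cap B(z,2R)$ whenever $R\le c\|z\|^{(b+1)/2}$.

The set $\varphi(S_t)$ has diameter $O(t^{(a+1)/2})$, and its distance from $0$ is comparable to $t$. For small $t$ it thus bounds in a subset of $A_b$ of diameter $O(t^{(a+1)/2})$. The preimage of this subset lies in $\{|y-t|<t\}$, a contradiction.
\end{proof}

\section{Answer for the quadric of rank eight}

Let $\Sigma\subset\PP^{15}$ be the spinor tenfold, which parametrizes one family of maximal isotropic subspaces of a non-degenerate quadratic form on $\C^{10}$. We need the following classical facts.
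\begin{itemize}
\item $\Sigma$ is smooth and simply connected, of dimension $10$ and degree $12$, and its projective dual has dimension $10$ (see \cite{Ein,Kuznetsov}).
\item Its cohomology is free and concentrated in even degrees. The Schubert bases of $H^2$, $H^4$ and $H^6$ are $\{\sigma_1\}$, $\{\sigma_2\}$ and $\{\sigma_3,\sigma_{21}\}$. Moreover $h=\sigma_1$, $h^2=\sigma_2$ and $h^3=\sigma_3+\sigma_{21}$ (see \cite{HB}).
\end{itemize}

\begin{theorem}\label{thm:eight}
The ordinary double point $Q_8\subset\C^8$ is bi-Lipschitz homeomorphic to the affine cone over a general six-dimensional linear section of the spinor tenfold. This cone has multiplicity $12$.
\end{theorem}

\begin{proof}
The cohomology of these sections is known \cite{Kuznetsov}; we recall how to find the part we need. A general $4$-plane $\Pi$ in the dual space of $\PP^{15}$ misses the dual variety of $\Sigma$. Hence the hyperplanes of any linear subspace of $\Pi$ cut $\Sigma$ transversally. A $2$-plane $\Pi'\subset\Pi$ cuts out a smooth sevenfold $Z$. The $3$-planes between $\Pi'$ and $\Pi$ give a pencil of hyperplane sections of $Z$ with smooth base locus and no singular member. Let $E$ be a member. The kernel of the surjection $H_6(E)\to H_6(Z)$ is generated by the vanishing cycles of the pencil \cite{Lamotke}, and there are none. Together with the Lefschetz hyperplane theorem, this shows that $E$ is simply connected and that $H_j(E)\cong H_j(\Sigma)$ for $j\le6$. By Poincar\'e duality, $H^*(E)$ is free and concentrated in even degrees.

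Let $K$ be the link of $C(E)$, a closed manifold of dimension $13$. It is a circle bundle over $E$ whose Euler class generates $H^2(E)$, so it is simply connected. The classes $h$ and $h^2$ are generators, and $h^3$ belongs to a basis of $H^6(E)\cong\Z^2$. By the Gysin sequence, $H^j(K)=0$ for $0<j<6$, $H^6(K)\cong\Z$, and $H^7(K)$ is free. Thus $K$ is $5$-connected and $H_6(K)\cong\Z$.

Represent a generator of $H_6(K)$ by an embedded sphere. Its normal bundle is trivial, because $\pi_5(SO(7))=0$. By Poincar\'e duality, it has intersection number one with some class in $H_7(K)$. So surgery on it produces a homotopy sphere $K'$ \cite[\S5]{KM}. Conversely, $K$ is obtained from $K'$ by surgery on a framed embedded $\Sph^6$. By Haefliger's theorem \cite{Haefliger}, any embedding of $\Sph^6$ in a homotopy $13$-sphere is isotopic to the standard one in a disc. The framing is unique up to homotopy and reflection, because $\pi_6(SO(7))=0$. Therefore $K$ is diffeomorphic to $K'\#(\Sph^7\times\Sph^6)$.

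By the $h$-cobordism theorem, the complement of an open disc in $K'$ is a disc. So $K$ is obtained from $\Sph^7\times\Sph^6$ by removing a disc and gluing it back by a diffeomorphism of $\Sph^{12}$. The radial extension of this diffeomorphism to the disc is bi-Lipschitz. Hence $K$ is bi-Lipschitz homeomorphic to $\Sph^7\times\Sph^6$.

The link of $Q_8$ is the unit tangent bundle of $\Sph^7$, which is diffeomorphic to $\Sph^7\times\Sph^6$ since $\Sph^7$ is parallelizable. Both links are compact connected submanifolds of Euclidean spaces, so their outer metrics are equivalent to Riemannian ones. We obtain a bi-Lipschitz homeomorphism $\theta$ from the link of $Q_8$ to $K$. Then $z\mapsto\|z\|\,\theta(z/\|z\|)$ is a bi-Lipschitz homeomorphism $Q_8\to C(E)$. Finally, $m(C(E),0)=\deg E=12$.
\end{proof}

\begin{corollary}
Let $(X,0)$ be a complex analytic germ of multiplicity two and dimension at most $8$. Then $(X,0)$ is bi-Lipschitz homeomorphic to a complex analytic germ of a different multiplicity if and only if it is isomorphic to $Q_4\times\C^s$ or $Q_8\times\C^s$ for some $s\geq0$.
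\end{corollary}

\begin{proof}
These are the only exceptional germs of dimension at most $8$, so the condition is necessary by Theorem \ref{thm:main}. The cone over $\PP^1\times\PP^1$, embedded by $\mathcal O(1,b)$, has degree $2b$ and link $\Sph^2\times\Sph^3$. It is therefore bi-Lipschitz homeomorphic to $Q_4$ \cite{BFSV}. Taking products with $\C^s$ in this example and in Theorem \ref{thm:eight} shows that the condition is sufficient.
\end{proof}

\end{document}
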